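# A one-page proof of the max-flow min-cut theorem for term sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riis and Gadouleau proved that the dispersion and the one-to-one dispersion of a set of terms both tend to its min-cut as the alphabet grows. The known proofs pass to a graph, invoke Menger's theorem and route data along disjoint paths. We prove the full theorem directly from the definitions, with no graphs, paths or min–max theorem. The key observation is that if subterms are given linear forms in general position, then a greedily chosen basis of the span of the output forms is a term-cut. A probabilistic version of this observation shows that uniformly random coding functions attain the min-cut in Shannon entropy, a case that Riis and Gadouleau left open.

## 1. Introduction

### The theorem

Let $\Gamma$ be a finite nonempty set of terms, and let $x_1,\dots,x_k$ be the variables occurring in it. Let $S$ be its set of distinct subterms, and put $s=|S|$. Order $S$ so that the variables come first and each subterm $f(u_1,\dots,u_d)$ comes after its *arguments* $u_1,\dots,u_d$.

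A subterm is *built from* $C\subseteq S$ if it belongs to $C$, or if it is not a variable and all its arguments are built from $C$. The set $C$ is a *term-cut* if every $t\in\Gamma$ is built from $C$. The *min-cut* $\rho$ is the least size of a term-cut.

An *interpretation* on an alphabet $A$ of size $n\ge2$ assigns to each $d$-ary symbol $f$ one function $\bar f:A^d\to A$, used at every occurrence of $f$. An input $a\in A^k$ then gives each subterm $u$ a value $u(a)$. The output is $\psi(a)=(t(a))_{t\in\Gamma}$. Maximising over interpretations, define

- $D(n)$, the largest possible number of outputs;
- $U(n)$, the largest possible number of outputs with exactly one preimage in $A^k$.

The *dispersion* is $\gamma(\Gamma,n)=\log_nD(n)$, and the *one-to-one dispersion* is $\gamma_{\rm one}(\Gamma,n)=\log_nU(n)$.

**Theorem 1.** *We have $U(n)\le D(n)\le n^\rho$ for all $n\ge 2$, and $U(n)\ge\big(n/(2s)\big)^\rho$ for all $n>s2^s$. Consequently*

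$$\gamma_{\rm one}(\Gamma,n)\le\gamma(\Gamma,n)\le\rho,\qquad \lim_{n\to\infty}\gamma_{\rm one}(\Gamma,n)=\lim_{n\to\infty}\gamma(\Gamma,n)=\rho .$$

The displayed statement is the main theorem of Riis and Gadouleau [1, Theorem 1].

### Earlier proofs

The proof of the lower bound in [1] has five stages.

1. Term-cuts are identified with vertex cuts in a directed graph.
2. Menger's theorem supplies $\rho$ disjoint paths.
3. Data are routed along the paths, in a copy of $\Gamma$ whose function symbols have been made distinct.
4. A second scheme, "one-to-one routing", tests the unused variables so as to make preimages unique.
5. Data are tagged with names of subterms, so that one function can serve all occurrences of a symbol.

The shortest proof I know is Riis's 2026 presentation ([2, Theorem 5.5], [3, Theorem 3.1]), which gives $\lfloor n/s\rfloor^\rho\le D(n)\le n^\rho$. It merges stages 3 and 5 and treats only $D(n)$. It still takes the min–max step from Menger's theorem, and the Lean verification reported in [2] is likewise modulo that theorem.

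The one-to-one statement needs more care than the statement about $D(n)$. As written in the arXiv version of [1] (Definition 8), stage 4 fails for $\Gamma=\{f(g(x),h(y))\}$. Whichever of $g,h$ is off the chosen path is made constant, so no output has a unique preimage.

For uniformly distributed inputs, [1, Theorem 3] shows that the Rényi entropy of order $\alpha$ of the output can approach $\rho$ when $\alpha<1$, and that this can fail for every $\alpha>1$. The Shannon case $\alpha=1$ is left open there, and I know of no later solution.

### What is new

Section 2 is a complete proof of Theorem 1, including the one-to-one statement. It simplifies the earlier proofs in two ways.

- **Stages 1–3, together with the proof of Menger's theorem, are replaced by two paragraphs of linear algebra.** We choose the code without looking at any cut or flow, and then read a term-cut off the code. The only background needed is that row rank equals column rank and that fields of order $2^j$ exist.
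- **Stage 4 disappears.** We leave the unwanted letters out of the alphabet, and the tags then force uniqueness. One construction serves both dispersions, whether $\rho=k$ or $\rho<k$.

The other sections are not needed for Theorem 1. Section 3 recovers the explicit bounds of [1, 2, 3] and extends them to the one-to-one dispersion. Section 4 settles the Shannon case, using neither Menger's theorem nor tags.

The tags are the "dynamic headers" of [1]. Choosing coding vectors in general position to meet a cut bound is the idea behind the generic linear codes of Li, Yeung and Cai [4], and is related to Mason's representation of gammoids [5]. Section 4 adapts the random coding argument of Ahlswede, Cai, Li and Yeung [6], where different nodes use independent functions, to shared functions. Hastings [7] studies an analogous sharing constraint for random tensor networks. No result of these papers is used in the proofs.

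## 2. Proof of Theorem 1

The values of the subterms in a term-cut determine the output. Hence $U(n)\le D(n)\le n^\rho$.

For the lower bound, let $n>s2^s$, and let $q$ be the largest power of $2$ with $sq<n$. Then $q\ge2^s$ and $q\ge n/(2s)$. Let $F$ be the field of order $q$. We show that $U(n)\ge q^\rho$.

**Step 1: choose linear forms in general position.** Going through $S$ in order, we give each subterm $u$ a linear form $\ell_u$ on $F^k$. For a variable, put $\ell_{x_i}(b)=b_i$. For $u=f(u_1,\dots,u_d)$, let $V$ be the span of $\ell_{u_1},\dots,\ell_{u_d}$. Sets of earlier forms span fewer than $2^s\le q$ subspaces. Each of these either contains $V$ or covers at most a fraction $1/q$ of $V$. So we can choose

$$\ell_u=c_{u,1}\ell_{u_1}+\dots+c_{u,d}\ell_{u_d}\in V \tag{1}$$

outside all those that do not contain $V$. Since the variables come first and their forms are independent, we obtain:

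> $(*)$ If $\ell_u$ lies in the span of a set of earlier forms, then $u$ is not a variable, and the forms of its arguments lie in that span too.

**Step 2: the greedy basis is a term-cut.** Let $W$ be the span of $\{\ell_t:t\in\Gamma\}$. Let $C$ be the set of subterms $u$ such that $\ell_u$ lies in $W$ but not in the span of the earlier forms that lie in $W$. The forms $\ell_u$ with $u\in C$ are independent, so $|C|\le\dim W$.

Every $u$ with $\ell_u\in W$ is built from $C$. Indeed, if $u\notin C$, then by $(*)$ it is not a variable and the forms of its arguments lie in $W$, so induction applies. Thus $C$ is a term-cut, and $\dim W\ge|C|\ge\rho$.

**Step 3: add tags.** By Step 2, the matrix with rows $\ell_t$ ($t\in\Gamma$) has $\rho$ independent columns. Let $J$ be the set of their indices. Then $b\mapsto(\ell_t(b))_{t\in\Gamma}$ is injective on

$$Q=\{b\in F^k: b_i=0\text{ for all }i\notin J\}.$$

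Take as letters all pairs $(u,z)\in S\times F$, **except** the pairs $(x_i,z)$ with $i\notin J$ and $z\ne0$. Call $u$ the *tag* of $(u,z)$. Add untagged letters to bring the total to $n$. Since $sq<n$, there is at least one untagged letter $\bot$. Define

$$\bar f\big((u_1,z_1),\dots,(u_d,z_d)\big)=\Big(u,\ \sum_j c_{u,j}z_j\Big)\qquad\text{if }u=f(u_1,\dots,u_d)\in S,$$

and let $\bar f$ take the value $\bot$ in all other cases.

For $b\in Q$, let $\hat b$ be the input $((x_1,b_1),\dots,(x_k,b_k))$. By (1) and induction, $u(\hat b)=(u,\ell_u(b))$ for all $u\in S$. So the $q^\rho$ outputs $\psi(\hat b)$ are distinct.

Now let $a\in A^k$ be any input with $\psi(a)=\psi(\hat b)$. Then $t(a)$ has tag $t$ for each $t\in\Gamma$. By the definition of $\bar f$, if $u=f(u_1,\dots,u_d)$ and $u(a)$ has tag $u$, then each $u_j(a)$ has tag $u_j$. Descending to the variables, we find that each $a_i$ has tag $x_i$. By the choice of letters, $a=\hat e$ for some $e\in Q$, and then $e=b$ by distinctness. So each of the $q^\rho$ outputs has exactly one preimage. $\qquad\blacksquare$

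## 3. The explicit constants

The factor $2$ and the condition $n>s2^s$ come only from the use of a field. Both can be removed.

**Proposition 2.** *For $n>s$ we have $U(n)\ge\lfloor(n-1)/s\rfloor^\rho$. For $n\ge s$ we have $D(n)\ge\lfloor n/s\rfloor^\rho$.*

*Proof.* Carry out Steps 1 and 2 over the field of order $2^s$. Fix a nonzero $\rho\times\rho$ minor $\Delta$ of the matrix $(\ell_t)_{t\in\Gamma}$, with column set $J$. Now regard the vectors $c_u=(c_{u,1},\dots,c_{u,d})$ as parameters, which determine the forms through (1).

Vary one vector $c_u$ and keep the others fixed. By induction, each $\ell_v$ equals $\lambda_v\ell_u+\mu_v$, where the scalar $\lambda_v$ and the form $\mu_v$ do not depend on $c_u$. Expand $\Delta$ by multilinearity in its rows. The terms that use $\ell_u$ more than once vanish, so $\Delta$ is an affine function of $c_u$. It is not identically zero, so it is nonzero at the zero vector or at a standard basis vector. Replace $c_u$ by that vector. Do this for each non-variable $u$ in turn.

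Each non-variable subterm now copies one argument or returns $0$. So each $\ell_t$ is a coordinate or $0$, and $\Delta\ne0$ implies that every coordinate in $J$ occurs among the $\ell_t$. The same copying rules therefore give a map that is injective on $Q$ when $F$ is replaced by $\mathbb Z/m\mathbb Z$, for any $m\ge1$.

The construction in Step 3 uses only (1), this injectivity, and room for the letter $\bot$. Taking $m=\lfloor(n-1)/s\rfloor$ gives the first bound. Distinctness of the outputs holds with any letter in the role of $\bot$, so for the second bound we may take $m=\lfloor n/s\rfloor$. $\qquad\blacksquare$

This implies the quantitative form of the theorem given in [1, Theorem 2]. Let $s\ge2$ and $0<\varepsilon<\rho$, and suppose that

$$n\ge n_1:=s^{\rho/\varepsilon}\big(1-s^{1-\rho/\varepsilon}\big)^{-\rho/\varepsilon}.$$

Then $n\ge s^{\rho/\varepsilon}>s$, and

$$\Big\lfloor\frac{n-1}{s}\Big\rfloor\ \ge\ \frac ns\Big(1-\frac sn\Big)\ \ge\ \frac ns\big(1-s^{1-\rho/\varepsilon}\big)\ =\ n\,n_1^{-\varepsilon/\rho}\ \ge\ n^{1-\varepsilon/\rho}.$$

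Hence $\gamma(\Gamma,n)\ge\gamma_{\rm one}(\Gamma,n)\ge\rho-\varepsilon$. The larger threshold $n_2$ that [1] uses when $\rho<k$ is unnecessary.

## 4. Random interpretations and Shannon entropy

In this section logarithms have base $n$. Let $H_\alpha(\psi)$ be the Rényi entropy of order $\alpha$ of $\psi(a)$, where $a$ is uniform on $A^k$. Thus $H_1$ is the Shannon entropy, and $H_0$ is the logarithm of the number of outputs. Rényi entropy is non-increasing in its order, so every interpretation satisfies

$$H_1(\psi)\le H_\alpha(\psi)\le H_0(\psi)\le\rho\qquad(0\le\alpha\le1). \tag{2}$$

In a *random interpretation*, all entries of all the tables $\bar f$ are independent and uniform on $A$.

**Theorem 3.** *For $n\ge s$, a random interpretation satisfies*

$$\mathbb E\,H_1(\psi)\ \ge\ \Big(1-\frac{s^2}{n}\Big)\rho-(s+1)\log_n2 .$$

*Consequently, for every $0\le\alpha\le1$, the maximum of $H_\alpha(\psi)$ over all interpretations tends to $\rho$ as $n\to\infty$.*

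The idea is again to read off a term-cut. This time it consists of the chance coincidences that cause two inputs to have the same output.

*Proof.* Let $a,b$ be uniform inputs, independent of each other and of the interpretation. Call an input *generic* if it gives the $s$ subterms distinct values. Let $G$ be the event that $a$ is generic.

Call the coordinates of $a$, the coordinates of $b$ and the positions in the tables *cells*. Evaluate all subterms in order at $a$, and then in a second pass at $b$. Each evaluation reads one cell: a coordinate if the subterm is a variable, and a table position otherwise. The past determines which cell is read. If that cell is *new*, meaning that it has not been read before, then its content is uniform given the past.

**Most inputs are generic.** As long as the values in the first pass are distinct, the next subterm reads a new cell. This is because two subterms with the same symbol and the same argument values would have the same arguments. Hence

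$$p:=\Pr(G)=\prod_{i=0}^{s-1}\Big(1-\frac in\Big)\ge1-\frac{s^2}{n}, \tag{3}$$

and $p>0$.

**Generic inputs rarely collide.** Call $u$ a *hit* if the cell read for $u$ in the second pass is new and contains $u(a)$. Given the past, this has probability at most $1/n$. So, given the first pass, any specified $\rho$ subterms are all hits with probability at most $n^{-\rho}$.

Suppose that $a$ and $b$ are both generic. We claim that every $u$ with $u(a)=u(b)$ is built from the set of hits. If such a $u$ is not a hit, then its second-pass cell was read earlier, for some subterm $v$. In particular, $u$ is not a variable. The earlier reading was not in the second pass, since $b$ is generic. So it was in the first pass, and $v(a)=u(b)=u(a)$. Since $a$ is generic, $v=u$. Thus $u$ reads the same table position in both passes, which means that each of its arguments has the same value at $a$ and at $b$. The claim follows by induction.

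If in addition $\psi(a)=\psi(b)$, the hits therefore form a term-cut, so there are at least $\rho$ of them. A union bound over the $\rho$-element subsets of $S$ gives

$$\Pr\big(b\text{ is generic and }\psi(b)=\psi(a)\ \big|\ G\big)\le2^sn^{-\rho}. \tag{4}$$

**From collisions to entropy.** Let $Y(a)$ be $\psi(a)$ together with one bit recording whether $a$ is generic. Let $\pi$ be the probability that $Y(b)=Y(a)$, given $a$ and the interpretation. For a fixed interpretation, $Y(a)$ has entropy $\mathbb E_a[-\log\pi]$, and this is at most $H_1(\psi)+\log2$. Also, $\mathbb E[\pi\mid G]$ is the left side of (4). Using $-\log\pi\ge0$ and then Jensen's inequality, we get

$$\mathbb E\,H_1(\psi)+\log2\ \ge\ p\,\mathbb E[-\log\pi\mid G]\ \ge\ -p\log\mathbb E[\pi\mid G]\ \ge\ p\rho-s\log2 .$$

With (3) this proves the stated inequality. The limit follows from (2). $\qquad\blacksquare$

The quantity $\rho-H_1(\psi)$ is nonnegative and its mean tends to $0$. By Markov's inequality, a proportion $1-o(1)$ of all interpretations have $H_1(\psi)=\rho-o(1)$. In particular, one interpretation achieves this simultaneously for any fixed finite family of term sets. By the examples in [1, Theorem 3], the range $0\le\alpha\le1$ in Theorem 3 cannot be enlarged.
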